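\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\otimes}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\res}{res}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\begin{document}

\title[The Galois group of the qKZ equation]
{The Galois group of the qKZ equation on quantized conformal blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the difference Galois group of the rational $sl(2)$ qKZ connection on
the bundle of quantized conformal blocks, at every level $c$ and for all
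integrable highest weights. If the rank $d$ of the bundle is at least two, the
group is $GL(d)$, unless every marked point has spin $c/4$ or $c/2$.
Consequently, the linear equations of Mukhin and Varchenko generate all
algebraic equations satisfied by the hypergeometric solutions. For the
exceptional spins we compute the commutator subgroup and find new equations: at
level $2$ it is a spin group, and at higher levels the bundle of conformal
blocks can split. We also treat irrational steps, generic complex weights at
resonance, and algebraic differential equations.
\end{abstract}
\maketitle

\section{Introduction}

In the Wess-Zumino-Witten model on the Riemann sphere, conformal blocks are the
solutions of the Knizhnik-Zamolodchikov (KZ) equation which obey an additional
system of linear equations with polynomial coefficients. The KZ equation is
solved by hypergeometric integrals \cite{SV}, and Feigin, Schechtman and
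Varchenko \cite{FSV} discovered that the integrals obey the additional equations
by themselves. One may ask whether they obey any other algebraic equations,
linear or not. This is a question about the Zariski closure of the monodromy
group. For $sl(2)$ and spins $1/2$, the monodromy is the Jones representation
\cite{TK}. Freedman, Larsen and Wang \cite{FLW} proved that its closure contains
the special linear group at every level other than $1,2,4,8$.

The quantized Knizhnik-Zamolodchikov (qKZ) equation \cite{FR} is a system of
difference equations with step $p$. Its hypergeometric solutions
$\Psi(z_1,\dots,z_n)$, with values in a tensor product
$L_{\la_1}\T\dots\T L_{\la_n}$ of $sl(2)$ modules, were constructed in
\cite{TV}, \cite{MV1}. At a resonance step Mukhin and Varchenko \cite{MV2} found
an invariant subbundle $C(z)$, the bundle of quantized conformal blocks. It is
given by the equations
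\begin{equation}\label{linear}
e\,\Psi=0,\qquad e(z)^k\,\Psi=0,
\end{equation}
where $e(z)$ is an element of the Yangian. In \cite{MV3} they proved that all
hypergeometric solutions satisfy \eqref{linear}. At level one, the bundle is
spanned by an explicit polynomial section \cite{RTVZ}. These papers do not decide
whether \eqref{linear} is the complete list of equations, or even whether $C(z)$
has a smaller invariant subbundle.

We answer both questions by computing the difference Galois group $G_C$ of the
qKZ connection on $C(z)$. Let $p=-c-2$, where $c$ is a positive integer, let all
weights be integrable at level $c$, and let the rank $d$ of $C(z)$ be at least
two. We prove that
\[
G_C=GL(d),
\]
unless all non-zero $2\la_i$ belong to $\{c/2,c\}$ (Theorem~\ref{main}). The same
holds for irrational steps, and for generic complex weights subject to the
resonance condition (Theorem~\ref{complex}). In these cases \eqref{linear}
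generates all algebraic relations among the coordinates of linearly independent
hypergeometric solutions, even if $p$-periodic coefficients are allowed
(Theorem~\ref{relations}). For non-exceptional integrable weights with
$0<2\la_i<c$ we show more: a non-zero solution satisfies no algebraic
differential equation in $z_1,\dots,z_{n-1}$ apart from the consequences of
\eqref{linear} (Theorem~\ref{holder}).

For the exceptional weights, the list \eqref{linear} is in general incomplete,
and Theorem~\ref{exceptional} gives $G_C$ up to a central torus. At level $2$ one
gets a spin group. At level $4$ the number of irreducible summands of $C(z)$
grows with the number of points. At even levels $c\ge6$ there are one or two
summands, and a symplectic group occurs in exactly one case. At level $4$ with
spins $1/2$, which is excluded in \cite{FLW}, the group is $GL(d)$.

The proof has three parts. First we show that the Galois group is generated by
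the values of connection matrices. In one variable, connection matrices are due
to Birkhoff \cite{B}, and density theorems of this kind to Etingof \cite{E}, van
der Put and Singer \cite{PS}, and Sauloy \cite{S}. Our version is for several
variables and applies to the $gl(N)$ equation as well. Next we compute the
connection matrices on conformal blocks. For generic steps, transition functions
were expressed through trigonometric $R$-matrices in \cite{TV}, \cite{MV1}; we
need a formula valid at resonance. The problem then becomes that of finding the
Lie algebra generated by the projectors onto the fusion channels of neighboring
points. We solve it by induction on the number of points. For spins $1/2$,
inductions along branching rules were used for related problems in \cite{FLW} and
\cite{M}. General results on differential transcendence for difference equations
in one variable can be found in \cite{AS}, \cite{ADH}.

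We do not compute the group for higher rank, or, in the case of finite
dimensional modules, for rational steps other than $-c-2$.

Section~\ref{general} fixes the notation and collects facts on the
Temperley-Lieb category. Section~\ref{canonical} is devoted to the density
theorem and the connection matrices. The main theorems and their proofs are in
Section~\ref{results}.

\section{Definitions and notation}\label{general}

\subsection{The qKZ connection}
Let $e,f,h$ be the basis of $sl(2)$ with $[h,e]=e$, $[h,f]=-f$, $[e,f]=2h$, and
let $L_\la$ be the irreducible module with highest weight $\la$. Outside
Section~\ref{cw}, the numbers $m_i=2\la_i$ are positive integers; we also call
them weights. Fix $l$ and set
\[
M=m_1+\dots+m_n,\qquad m_0=M-2l,\qquad \kappa=-p,\qquad q=e^{\pi i/\kappa}.
\]
Let $V=(L_{\la_1}\T\dots\T L_{\la_n})^{sing}_l$ be the space of vectors of weight
$m_0/2$ annihilated by $e$.

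Let $\Pi_a$ be the projector of $L_{\la_i}\T L_{\la_j}$ onto $L_{a/2}$. The
rational $R$-matrix is
\begin{equation}\label{R}
R_{ij}(x)=\sum_a\Pi_a\prod_{b>a}\frac{x+b/2}{x-b/2}
=1-\frac{\Omega_{ij}}x+O(x^{-2}),
\end{equation}
see \cite{MV1}. Here and below, $b>a$ means $b=a+2,a+4,\dots,m_i+m_j$, and
\[
\Omega_{ij}=2h\T h+e\T f+f\T e-2\la_i\la_j=-\sum_a\Pi_a\sum_{b>a}b .
\]
Let $\one_1,\dots,\one_n$ be the standard basis of $\Z^n$. The qKZ equation is
$\Psi(z+p\one_i)=K_i\Psi(z)$, $i=1,\dots,n$, where
\begin{multline*}
K_i=R_{i,i-1}(z_i-z_{i-1}+p)\cdots R_{i1}(z_i-z_1+p)\\
\times R_{in}(z_i-z_n)\cdots R_{i,i+1}(z_i-z_{i+1}).
\end{multline*}
We use the variables $y=z/p$, in which the step is $1$, and write $K_i=K_i(y)$.
The corresponding KZ equation is
\begin{equation}\label{KZ}
\kappa\,\partial_i\psi=\sum_{j\ne i}\frac{\Omega_{ij}}{y_i-y_j}\,\psi .
\end{equation}

\subsection{Conformal blocks}
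We say that the \emph{level} is $c\in\Z_{>0}$ if $\kappa=c+2$ and
$m_0,m_1,\dots,m_n\le c$. Then $k=c+1-m_0$ satisfies the resonance condition
\begin{equation}\label{resonance}
m_0+p+k+1=0.
\end{equation}
Set
\[
e(z)=\sum_{j=1}^n\Big(z_j+h^{(j)}+2\sum_{s>j}h^{(s)}\Big)e^{(j)},\qquad
E(y)=\sum_{j=1}^ny_je^{(j)}.
\]
The $k$-th powers of these operators map $V$ to
$V'=(L_{\la_1}\T\dots\T L_{\la_n})^{sing}_{l-k}$. Their kernels in $V$ are the
space $C(z)$ of \emph{quantized conformal blocks} and the space of classical
conformal blocks. It is shown in the proof of Theorem 2 in \cite{MV2} that, for
arbitrary complex weights satisfying \eqref{resonance},
\begin{equation}\label{commute}
K_i\,e(z)^k=e(z+p\one_i)^k\,K_i\qquad\text{on }V.
\end{equation}

If $\kappa\notin\Q$, we say that the level is $c=\infty$, and take both spaces of
conformal blocks to be $V$. Upper bounds involving $c$ are then void.

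\subsection{The Temperley-Lieb category}\label{TL}
We refer to \cite{KL} for this material. Set
\[
x_a=q^{a+1}+q^{-a-1},\qquad \delta=x_0,\qquad \{r\}=q^r-q^{-r}.
\]
The algebra $TL_M$ has generators $U_1,\dots,U_{M-1}$, with $U_s^2=\delta U_s$,
$U_sU_{s\pm1}U_s=U_s$, and distant generators commuting. The elements
$g_s=1-q^{-1}U_s$ satisfy the braid relations. Let $X_m$ be the object of the
Temperley-Lieb category defined by the Jones-Wenzl projector $f_m\in TL_m$. This
projector exists when $\prod_{r\le m}\{r\}/\{1\}\ne0$, and its image in any module
is the common kernel of the $U_s$. The algebra $TL_r$ has a central element with
coefficients in $\Z[q^{\pm1}]$ which acts by $x_a$ on the summands $X_a$ of
$X_1^{\T r}$. Up to sign, it is a loop around all strands.

At a finite level we pass to the semisimple quotient of the category. At any
level the simple objects are $X_a$, $0\le a\le c$, the corresponding numbers
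$x_a$ are distinct, and $X_b\T X_m=\bigoplus_{a\in I(b,m)}X_a$, where
\[
I(b,m)=\{a\equiv b+m \bmod 2\ :\ |b-m|\le a\le\min(b+m,\,2c-b-m)\}.
\]
By an \emph{interval} we mean such a progression with difference $2$, and its
neighboring elements are called \emph{consecutive}.

The space $H_n(a)=\Hom(X_a,X_{m_1}\T\dots\T X_{m_n})$ has a basis of \emph{paths}
$(a_1,\dots,a_n)$, where $a_0=0$, $a_j\in I(a_{j-1},m_j)$, $a_n=a$. Let $P_{j,a}$
be the projector of $X_{m_j}\T X_{m_{j+1}}$ onto $X_a$. Let $B_j$ be the braiding
of these two factors, built from the $g_s$. The double braiding is
\begin{equation}\label{double}
\sum_aq^{-2\sum_{b>a}b}\,P_{j,a}.
\end{equation}

The loop operator $T_j=\sum_ax_aP_{j,a}$ changes only the entry $a_j$ of a path,
by $0$ or $\pm2$. Its matrix is that of the three-term recurrence for quantum
$6j$-symbols, cf.\ Section 3 in \cite{MP}. Let $(a_{j-1},a_j,a_{j+1})=(s,b,a)$
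and $(m_j,m_{j+1})=(m,m')$. The diagonal entry is
\begin{equation}\label{diag}
\frac{x_b(x_sx_{m'}+x_mx_a)-\delta(x_mx_{m'}+x_sx_a)}{x_b^2-\delta^2}
\end{equation}
if $0<b<c$, and is $x_mx_{m'}/\delta$ if $b=0$ or $b=c$. If $(s,b+2,a)$ is allowed
too, the product of the two entries joining $b$ and $b+2$ is the non-zero number
\begin{equation}\label{off}
\frac{F(x_s,x_m,x_{b+1})\,F(x_{m'},x_a,x_{b+1})}{\{b+1\}\{b+2\}^2\{b+3\}},
\qquad F(u,v,w)=u^2+v^2+w^2-uvw-4.
\end{equation}
At a finite level we use the orthonormal path basis in which all $T_j$ are real
symmetric and both entries are the positive square root of \eqref{off}. Note that
$T_1$ is multiplication by $x_{a_2}$.

Set $\mathcal E_n=\bigoplus_a\End H_n(a)$, so that
$\mathcal E_{n-1}\subset\mathcal E_n$. Denote by $\g_n\subset\mathcal E_n$ the Lie
algebra generated by all $P_{j,a}$, $j<n$.

We will use a theorem of E.~Cartan.

\begin{thm}\label{cartan}{\rm(See \cite{GQS}.)}
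Let $W$ be a finite dimensional complex vector space. An irreducible Lie
subalgebra of $gl(W)$ which contains an operator of rank one either contains
$sl(W)$, or lies in $csp(W)=sp(W)\oplus\C$ for some symplectic form, with
$\dim W\ge4$.
\end{thm}

\section{Canonical solutions of the qKZ equation}\label{canonical}

\subsection{Construction}
In this subsection and the next, $V$ is any finite dimensional space, and
$K_1(y),\dots,K_n(y)$ is any flat rational discrete connection with step $1$ and
the following properties. The poles of $K_i^{\pm1}$ lie on hyperplanes
$y_i-y_j={\rm const}$, and
\[
K_i(y)=1+A_i(y)+O(|y|^{-2}),\qquad
A_i(y)=\sum_{j\ne i}\frac{\omega_{ij}}{y_i-y_j},
\]
as $y\to\infty$ with $y/|y|$ bounded away from the diagonals. Here
$\omega_{ij}=\omega_{ji}$, the system $\partial_i\psi=A_i\psi$ is integrable, and
$\sum_{i<j}\omega_{ij}$ is a scalar $\Delta$. For the qKZ connection,
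\begin{equation}\label{Delta}
\omega_{ij}=\Omega_{ij}/\kappa,\qquad
\Delta=\frac{m_0(m_0+2)-M(M+2)}{4\kappa}.
\end{equation}

A point $y$ is \emph{regular} if all $K_i^{\pm1}$ are defined on $y+\Z^n$. For
$y'\in y+\Z^n$, let $K(y,y')$ be the parallel transport from $y'$ to $y$. For a
permutation $\sigma$, set
\[
D_\sigma=\{y\in\C^n\ :\ y_{\sigma_i}-y_{\sigma_j}\notin\R_{\le0}
\text{ for all }i<j\}.
\]
The real points of $D_\sigma$ form a chamber, and $D_\sigma$ is star-shaped with
respect to each of them. Fix a fundamental solution $Y_\sigma:D_\sigma\to GL(V)$
of $\partial_i\psi=A_i\psi$. It is homogeneous of degree $\Delta$. We say that
$y\to\infty$ \emph{in} $D_\sigma$ if $y/|y|$ stays in a compact subset of
$D_\sigma$.

\begin{lemma}\label{Q}
There is a unique meromorphic function $Q_\sigma:\C^n\to\End V$ such that
$Q_\sigma(y+\one_i)=K_i(y)Q_\sigma(y)$ for all $i$, and
$Q_\sigma(y)=Y_\sigma(y)(1+O(|y|^{-1}))$ as $y\to\infty$ in $D_\sigma$. It is
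holomorphic and invertible at regular points.
\end{lemma}

\begin{proof}
Fix $v\in D_\sigma\cap\Z^n$, and let $y\to\infty$ in $D_\sigma$. By homogeneity,
$\|Y_\sigma\|\,\|Y_\sigma^{-1}\|$ is bounded. Hence
\[
Z(y)=Y_\sigma(y)^{-1}K(y,y+v)Y_\sigma(y+v)=1+O(|y|^{-2}).
\]
The directions of the points $y+Nv$, $N\ge0$, stay in a compact subset of
$D_\sigma$, and $|y+Nv|\ge\eps(|y|+N)$ for some $\eps>0$. Therefore
$Z(y)Z(y+v)Z(y+2v)\cdots$ converges and is $1+O(|y|^{-1})$. Thus
\begin{equation}\label{limit}
Q_\sigma(y)=\lim_{N\to\infty}K(y,y+Nv)\,Y_\sigma(y+Nv)
\end{equation}
exists and has the required asymptotics. Any bounded set is moved into the region
just considered by a multiple of $v$. So the limit is meromorphic on $\C^n$, and
is holomorphic and invertible at regular points. It solves all $n$ equations by
flatness, since $K_i(y+Nv)\to1$. The ratio of two such solutions is periodic and
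tends to $1$ along $y+Nv$, so it is $1$.
\end{proof}

For the qKZ connection the estimates are locally uniform in $\kappa\ne0$ and in
the weights. Hence $Q_\sigma$ is meromorphic in these parameters too.

\subsection{The Galois group}
The \emph{connection matrices} are the $\Z^n$-periodic functions
\[
S_{\tau\sigma}(y)=Q_\tau(y)^{-1}Q_\sigma(y).
\]
Fix $\sigma$ and write $Q=Q_\sigma$. Let $G\subset GL(V)$ be the Zariski closure
of the group generated by $S_{\sigma\tau}(y)S_{\tau\sigma}(y')$, for all $\tau$
and all regular $y,y'$. The regular points form a connected set, so $G$ is
connected. Another choice of $\sigma$ gives a conjugate group.

\begin{lemma}\label{subspaces}
Let $\mathcal V$ be a rational representation of $GL(V)$. The map
$W\mapsto Q(y)W$ is a bijection between the $G$-invariant subspaces of
$\mathcal V$ and the rational subbundles of $\C^n\times\mathcal V$ invariant under
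the connection.
\end{lemma}

\begin{proof}
Passing to exterior powers, it is enough to consider lines. Write
$\mathcal V=\bigoplus\mathcal V_r$, where a scalar $t$ acts on $\mathcal V_r$ by
$t^r$.

Let a polynomial $\ell(y)=\sum\ell_r(y)$ span an invariant line bundle; we omit
the zero terms. Given $\tau$, choose $v\in D_\tau\cap\Z^n$ at which the leading
homogeneous parts of all $\ell_r$ are non-zero. Since
$Q_\tau(y+Nv)=N^\Delta(Y_\tau(v)+o(1))$, we have
\[
Q_\tau(y+Nv)^{-1}\ell_r(y+Nv)=N^{\nu_r}(w_r+o(1)),
\]
where $\nu_r\in\C$ and $w_r\ne0$ do not depend on $y$. For generic $y$, the line
spanned by the sum of these vectors does not depend on $N$. Hence the $\nu_r$ are
equal, and this line is the constant line $W_\tau=\C\sum w_r$. Thus
$S_{\tau\sigma}(y)W_\sigma=W_\tau$ for all regular $y$, and $W_\sigma$ is
$G$-invariant.

Conversely, let $W=\C w$ be $G$-invariant, and let $\tau$ be the order opposite to
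$\sigma$. Then $S_{\tau\sigma}(y)W$ is a constant line $\C w'$, and
$Q(y)W=\C\,Q_\tau(y)w'$. Consider a line $y=y^0+tv$, $t\in\C$, with
$v\in D_\sigma\cap\Z^n$. As $t\to\infty$,
\begin{align*}
Q(y)&=t^\Delta(Y_\sigma(v)+o(1))&&\text{for }\operatorname{Re}t\ge0,\\
Q_\tau(y)&=(-t)^\Delta(Y_\tau(-v)+o(1))&&\text{for }\operatorname{Re}t\le0.
\end{align*}
Choose a linear form $\xi$ on one of the $\mathcal V_r$ which vanishes neither at
$Y_\sigma(v)w$ nor at $Y_\tau(-v)w'$. The generator of $Q(y)W$ normalized by
$\xi=1$ is meromorphic in $t$ and has at most polynomial growth at infinity. So
it is rational in $t$. The vectors $v$ span $\C^n$. By Hurwitz's theorem, a
function holomorphic in a polydisc and rational in each variable is rational, see
Chapter IX in \cite{BM}. Hence $Q(y)W$ is a rational line bundle.
\end{proof}

\begin{thm}\label{density}
Let $y^0$ be regular. If a polynomial $\Phi(y,X)$ on $\C^n\times\End V$ vanishes
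at $(y,Q(y))$ for all $y\in y^0+\Z^n$, then it vanishes at $(y,Q(y)g)$ for all
regular $y$ and all $g\in G$. For generic $y$, the set of invertible common zeros
$X$ of these polynomials is exactly $Q(y)G$.
\end{thm}

\begin{proof}
Let $\mathcal V$ be the space of polynomials in $X$ of bounded degree, with the
action $(g\Phi)(X)=\Phi(g^{-1}X)$. Consider all $\Phi\in\C[y]\T\mathcal V$ with
the vanishing property. Together with $\Phi$, this set contains
$\Phi(y+\one_i,K_i(y)X)$ multiplied by its denominator. So it spans an invariant
rational subbundle. By Lemma~\ref{subspaces}, the polynomials
$X\mapsto\Phi(y,Q(y)X)$ lie in a constant $G$-invariant space $W$, and they span
$W$ for regular $y$ outside an algebraic hypersurface. The set $y^0+\Z^n$ is not
contained in a hypersurface. Hence all elements of $W$ vanish at $X=1$, and
therefore on $G$.

By Chevalley's theorem, $G$ is the stabilizer of a line $W'$ in a rational
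representation. By Lemma~\ref{subspaces}, the condition $XW'=Q(y)W'$ is a system
of algebraic equations with coefficients rational in $y$. Its invertible
solutions form the coset $Q(y)G$.
\end{proof}

Thus $G$ consists of the substitutions $Q\mapsto Qg$ preserving all algebraic
relations among the entries of $Q$ over $\C(y)$. Every orbit of the connection in
the variety $\{(y,Q(y)g)\}$ is dense, so $\C(y)[Q,1/\det Q]$ is a Picard-Vessiot
ring, and $G$ is the \emph{difference Galois group}, cf.\ \cite{PS}.

\subsection{Solutions with values in conformal blocks}
We return to the qKZ connection.

\begin{lemma}\label{blocks}
Assume \eqref{resonance}. Then $E(y)^k$ maps solutions of \eqref{KZ} to solutions.
The subspace $N_\sigma=\ker\big(E(y)^kY_\sigma(y)\big)$ is constant, and
$Q_\sigma(y)N_\sigma=C(py)$ for regular $y$.
\end{lemma}

\begin{proof}
Mark the objects attached to $V'$ by a prime. By \eqref{commute}, the function
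$Q'_\sigma(y)^{-1}e(py)^kQ_\sigma(y)$ is periodic. By \eqref{Delta} and
\eqref{resonance}, $\Delta'=\Delta+k$. So this function equals its limit along
$y+Nv$, which is $p^kY'_\sigma(v)^{-1}E(v)^kY_\sigma(v)$. This holds for all
$v\in D_\sigma\cap\Z^n$. The function $Y_\sigma'^{-1}E^kY_\sigma$ is homogeneous of
degree zero, hence it is constant. All the claims follow.
\end{proof}

In particular, the rank $d$ of $C(z)$ is that of the classical bundle, cf.\
Section 4.4 in \cite{MV3}. For $c=\infty$ set $N_\sigma=V$. The group $G$ preserves
$N_\sigma$. Its image $G_C\subset GL(N_\sigma)$ is the \emph{Galois group of
quantized conformal blocks}.

\subsection{Connection matrices}
Let $H_\sigma$ be the space $H_n(m_0)$ for the sequence of weights
$m_{\sigma_1},\dots,m_{\sigma_n}$. Let $\tau$ be obtained from $\sigma$ by
exchanging $i=\sigma_j$ and $i'=\sigma_{j+1}$. Set $u=y_i-y_{i'}$ and
\[
d_a(u)=\prod_{b>a}q^b\,\frac{\sin\pi(u+b/2\kappa)}{\sin\pi(u-b/2\kappa)},
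\qquad b\le m_i+m_{i'}.
\]

\begin{thm}\label{connection}
At any level $c\le\infty$, there are isomorphisms $N_\sigma\simeq H_\sigma$ under
which, for all such pairs $\sigma,\tau$,
\[
S_{\tau\sigma}(y)=B_j\sum_{a\in I(m_i,m_{i'})}d_a(u)P_{j,a}.
\]
\end{thm}

\begin{proof}
We identify $w\in V$ with the solution $Y_\sigma w$ of \eqref{KZ}, and let
$\kappa$ vary.

{\it Step 1. Imaginary $\kappa$ and real $y$.} Choose a Hermitian form on $V$ for
which the projectors in \eqref{R} are orthogonal. Then all $K_i(y)$ are unitary,
and $Y_\sigma,Y_\tau$ can be taken unitary at real points. Let $v$ be an integer
point inside the wall between the two chambers, and let $v^\pm=Lv\pm\one_i$ with
$L$ a large integer. By \eqref{limit},
\[
S_{\tau\sigma}(y)=\lim_{N\to\infty}
Y_\tau(v^-)^{-1}K(y+Nv^-,y+Nv^+)\,Y_\sigma(v^+).
\]
The middle factor is a product of $2N$ operators $K_i^{-1}$. Each of them is
$R_{ii'}(p(u+t))^{-1}+O(1/LN)$, where $t$ runs over $-N,\dots,N-1$ or over
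$1-N,\dots,N$. By unitarity the errors add up to $O(1/L)$. By the product formula
for the sine, the product of the inverse $R$-matrices tends to
$q^{\Omega_{ii'}}\sum_ad_a(u)\Pi_a$. Near the wall,
\begin{align*}
Y_\sigma(v+\eps\one_i)&=(1+O(\eps))\,\eps^{\Omega_{ii'}/\kappa}Z_\sigma,\\
Y_\tau(v-\eps\one_i)&=(1+O(\eps))\,\eps^{\Omega_{ii'}/\kappa}Z_\tau,
\end{align*}
with constant $Z_\sigma,Z_\tau$. Taking $\eps=1/L\to0$, we get
\begin{equation}\label{Sgeneric}
S_{\tau\sigma}(y)=Z_\tau^{-1}q^{\Omega_{ii'}}Z_\sigma\cdot
\sum_ad_a(u)\,Z_\sigma^{-1}\Pi_aZ_\sigma .
\end{equation}
The first factor is the analytic continuation of solutions of \eqref{KZ} through
$\operatorname{Im}u>0$. The operators $Z_\sigma^{-1}\Pi_aZ_\sigma$ are the spectral
projectors of the monodromy around the wall. Its eigenvalues are those in
\eqref{double}, and they are distinct.

{\it Step 2. Fusion.} Let $\mathcal S$ be the space of solutions of \eqref{KZ} for
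$M$ points $t_1>\dots>t_M$ of spin $1/2$, with values in singular vectors of weight
$m_0/2$. Continuation through $\operatorname{Im}(t_s-t_{s+1})>0$, followed by the
exchange of two variables and two factors, defines operators $g_s$. They make
$\mathcal S$ a $TL_M$ module depending holomorphically on $1/\kappa\in\C$. At a
level $c\le\infty$, the solutions with values in conformal blocks form the simple
module $\Hom(X_{m_0},X_1^{\T M})$. See \cite{K} for $c=\infty$, and \cite{TK},
\cite{FSV} for finite $c$.

Assume that $2/\kappa\notin\Z$ and that all $f_{m_i}$ exist. This excludes a
discrete set of values of $1/\kappa$, and no level. Divide the points into
consecutive groups of sizes $m_{\sigma_1},\dots,m_{\sigma_n}$, and let $f_\sigma$
be the product of the corresponding Jones-Wenzl projectors. A solution
$\psi\in f_\sigma\mathcal S$ is fixed by all braids inside the groups. So it is
single-valued and permutation equivariant while the groups stay in disjoint
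discs. The exponents along a diagonal are $0$ and $-2/\kappa$. Hence $\psi$ is
holomorphic across the diagonals inside the groups. Setting the variables of each
group equal, we obtain a function with values in symmetric tensors, that is, in
$V$. It is a solution $\res\psi$ of \eqref{KZ}.

Let $\kappa\notin\Q_{<0}$. Suppose that $\psi\ne0$ and $\res\psi=0$. Then the lowest
Taylor term of $\psi$ in the normal directions has degree $r>0$. By \eqref{KZ}, it
is an eigenvector, with eigenvalue $r\kappa$, of the sum of $\Omega_{ss'}$ over
the pairs inside the groups. But the eigenvalues of this sum are non-positive
integers. So $\res$ is injective. The rank of $f_\sigma$ is constant in
$1/\kappa$, and at $1/\kappa=0$ it is $\dim V$. So $\res$ is bijective.

At a finite level, $\res(E(t)^k\psi)=E(y)^k\res\psi$, and $\res$ is injective for
$V'$ too. Thus at any level $\res$ identifies
$H_\sigma=f_\sigma\Hom(X_{m_0},X_1^{\T M})$ with $N_\sigma$.

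{\it Step 3. Continuation in $\kappa$.} The map $\res$ transforms $B_j$ into the
continuation through $\operatorname{Im}u>0$. Let $\phi$ be the Lagrange polynomial
with $\phi(x_a)=d_a(u)$ for $a=|m_i-m_{i'}|,|m_i-m_{i'}|+2,\dots,m_i+m_{i'}$. By
\eqref{double} and \eqref{Sgeneric},
\[
S_{\tau\sigma}(y)\circ\res=\res\circ B_j\,\phi(T_j)
\]
for imaginary $\kappa$ and real $y$. Both sides are meromorphic, so the identity
holds for all $y,\kappa$. This proves the Theorem for $c=\infty$.

At $\kappa=c+2$, two nodes $x_a,x_{a'}$ with $a<a'$ collide only if
$a+a'+2=2\kappa$. So the nodes collide in pairs, and $x_a-x_{a'}$ has a simple
zero in $\kappa$. At the same time $d_a=d_{a'}$, since in $d_a/d_{a'}$ the factors
with indices $b$ and $2\kappa-b$ cancel, and the factor with $b=\kappa$ is $1$.
Hence $\phi$ is holomorphic at $\kappa=c+2$ for generic $u$. On $H_\sigma$ we have
$\phi(T_j)=\sum d_aP_{j,a}$.
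\end{proof}

\begin{corollary}\label{projectors}
The Lie algebra of $G_C\subset GL(H_\sigma)$ contains
$P_{j,<b}=\sum_{a<b}P_{j,a}$ for all $j$ and all
$b\in I(m_{\sigma_j},m_{\sigma_{j+1}})$.
\end{corollary}

\begin{proof}
It contains the span of the values of
\begin{equation}\label{cot}
S_{\tau\sigma}^{-1}\,\partial_uS_{\tau\sigma}
=\pi\sum_{b'}\big(\cot\pi(u+b'/2\kappa)-\cot\pi(u-b'/2\kappa)\big)P_{j,<b'},
\end{equation}
where $|m_i-m_{i'}|<b'\le m_i+m_{i'}$. If $b\in I(m_i,m_{i'})$ is one of these
indices, then only one cotangent has a pole at $u=b/2\kappa$. Indeed, either
$\kappa\notin\Q$, or $0<b+b'\le2c<2\kappa$. Take the residue at this pole.
\end{proof}

\section{The Galois group and the algebraic equations}\label{results}

In this section $d\ge2$. The weights are called \emph{exceptional} if $c$ is
finite and $m_i\in\{c/2,c\}$ for all $i=1,\dots,n$.

\subsection{Reduction of weights}\label{reduction}
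Let $c$ be finite. The object $J=X_c$ is invertible, $X_a\T J\simeq X_{c-a}$, and
the double braiding of $J$ with any $X_a$ is a scalar. Write
$X_{m_i}=X_{c-m_i}\T J$ whenever $m_i>c/2$, and carry all factors $J$ to the right
end by the braiding. This identifies each $H_\sigma$ with the analogous space for
the \emph{reduced weights} $\min(m_i,c-m_i)$, with zeros omitted. The weight $m_0$
is replaced by $c-m_0$ if the number of factors $J$ is odd.

By naturality of the braiding, for two neighbors with non-zero reduced weights,
$B_j$ becomes a multiple of the braiding and the $P_{j,a}$ are only relabeled. If
one of the neighbors has weight $c$, the connection matrix becomes a scalar. Since
$d\ge2$, at least three reduced weights are non-zero.

\subsection{Non-exceptional weights}

\begin{thm}\label{main}
At any level $c\le\infty$, if the weights are not exceptional, then $G_C=GL(d)$.
In particular, $C(z)$ has no proper non-zero invariant rational subbundles.
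\end{thm}

We replace the weights by the reduced ones, and choose $\sigma$ so that the points
of weight $c$ come last. We keep the notation $n$, $m_i$ for the non-zero reduced
weights, and order them so that
\begin{equation}\label{order}
c/2\ge m_1\ge m_2\ge m_j\ge m_3\ge1\quad(j\ge3),\qquad m_3<c/2.
\end{equation}
In particular, $c\ge3$. Set $r_j=m_2+\dots+m_j$ and
\[
\Sigma_j=\{b\equiv m_1+r_j\bmod2\ :\ 0\le b\le c,\ |b-m_1|\le r_j\}.
\]
For $j\ge2$ this interval has at least two elements. Call $b\in\Sigma_j$
\emph{extreme} if $|b-m_1|=r_j$. Call it \emph{inner} if it is not extreme and
$b\ne0,c$.

\begin{lemma}\label{paths}
{\rm1.} The interval $\Sigma_j$ is the set of endpoints of paths of length $j$. An
extreme element is the endpoint of exactly one path.

{\rm2.} If $j\ge3$ and $b\in\Sigma_j$ is inner, then $a_{j-1}$ takes at least two
consecutive values on the paths ending at $b$.

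{\rm3.} If $j\ge3$, one of any two consecutive elements of $\Sigma_j$ is inner.

{\rm4.} If $b,b+2\in\Sigma_j$, then some path of length $j-1$ extends to both.
\end{lemma}

\begin{proof}
Let $m=m_j$ and $r=r_{j-1}$. By induction, the predecessors of $b$ form the set
$I(b,m)\cap[m_1-r,m_1+r]$. The differences between its upper and lower bounds are
the even numbers
\begin{gather*}
2r,\qquad 2\min(b,m,c-b,c-m),\qquad r_j\pm(b-m_1),\\
r+b+(m_1-m),\qquad r+(c-b)+(c-m-m_1).
\end{gather*}
They are all non-negative exactly when $b\in\Sigma_j$. They are all positive if
$r>0$ and $b$ is inner. A path to an extreme element must make the largest
possible step each time. This proves 1 and 2.

An element which is not inner is either the lower end of $\Sigma_j$, equal to $0$
or $m_1-r_j$, or the upper end, equal to $c$ or $m_1+r_j$. For $j\ge3$ two such
ends differ by at least $3$. This proves 3. Finally, $I(b,m)$ and $I(b+2,m)$ both
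contain $|b+1-m|+1$, and both meet $\Sigma_{j-1}$. Three intervals which meet
pairwise have a common point. This proves 4.
\end{proof}

\begin{lemma}\label{generation}
Under conditions \eqref{order}, we have $\g_n\supset\bigoplus_asl(H_n(a))$.
\end{lemma}

\begin{proof}
Denote by $\Sigma(a)=I(a,m_n)\cap\Sigma_{n-1}$ the set of values of $a_{n-1}$ in
$H_n(a)$.

Let $n=3$. On $H_3(a)$, the $P_{1,b}$ span the diagonal matrices, and $T_2$ is
tridiagonal with non-zero off-diagonal entries. So $\g_3$ maps onto $gl(H_3(a))$.
We claim that the non-empty sets $\Sigma(a)$ are distinct. We have
\begin{align*}
\min\Sigma(a)&=\max(|a-m_3|,\ m_1-m_2),\\
\max\Sigma(a)&=\min(a+m_3,\ 2c-a-m_3,\ m_1+m_2).
\end{align*}
The first number is $a-m_3$ for $a\ge m_1$, and the second is $a+m_3$ for
$a\le m_1$. So $\Sigma(a)=\Sigma(a')$ with $a<a'$ forces $a<m_1<a'$. Then equality
of the minima gives $a'-m_3=m_3-a$, and equality of the maxima gives
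$a+m_3=2c-a'-m_3$. Hence $m_3=c/2$, contrary to \eqref{order}.

Thus for any two spaces $H_3(a)$, $H_3(a')$ of dimension at least two, some
$P_{1,b}$ is zero on one and non-scalar on the other. The surjections of $\g_3$
onto the simple algebras $pgl(H_3(a))$ therefore have distinct kernels. So $\g_3$
maps onto their sum, and $[\g_3,\g_3]=\bigoplus sl(H_3(a))$.

Let $n\ge4$. Set $V_b=H_{n-1}(b)$ and $T=T_{n-1}$, so that
$H_n(a)=\bigoplus_{b\in\Sigma(a)}V_b$. By induction, $\g_n$ contains
$\s=\bigoplus_bsl(V_b)$. Call a block $V_b$ \emph{large} if $\dim V_b\ge2$, and
\emph{small} otherwise. By Lemma~\ref{paths}, small blocks occur only at the two
ends of $\Sigma_{n-1}$, and they are not consecutive.

{\it Step 1. For $b\in\Sigma(a)$, the algebra $\g_n$ contains the copy of $sl(V_b)$
which acts on $H_n(a)$ only.} We may assume that $V_b$ is large, so $b$ is not
extreme. If $b=0$ or $b=c$, then $V_b$ occurs in only one $H_n(a)$. Let $b$ be
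inner. The isotypic component of type $sl(V_b)$ in the $\s$-module $\mathcal E_n$
is $sl(V_b)\T\mathcal F$, where $\mathcal F$ is the algebra of functions of
$a\in I(b,m_n)$. Its intersection with $\g_n$ is $sl(V_b)\T\mathcal F'$ for a
unital subalgebra $\mathcal F'$, and contains the component of $T$. The entry
\eqref{diag} is an affine function of $x_s$, $s=a_{n-2}$, with slope
\[
(x_bx_{m_n}-\delta x_a)/(x_b^2-\delta^2).
\]
By Lemma~\ref{paths}, $x_s$ is not constant on $V_b$. So the slope belongs to
$\mathcal F'$. It is an injective function of $a$, hence $\mathcal F'=\mathcal F$.

Now fix $W=H_n(a)$ with $\dim W\ge2$. It contains a large block.

{\it Step 2. The $\g_n$-module $W$ is irreducible.} First, if $W$ has two small
blocks, then their paths have different entries $a_{n-2}$. Indeed, for the lower
block this entry is $m_1-r_{n-2}<m_1$ or $m_{n-1}\le m_1$. For the upper block it
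is $m_1+r_{n-2}>m_1$ or $c-m_{n-1}\ge m_1$. Equality would give
$a_{n-2}=m_1=m_{n-1}=c/2$. Then $n-1\ne3$, and $c/2$ is an inner element of
$\Sigma_{n-2}$. By Lemma~\ref{paths} the blocks would be large.

An $\s$-invariant subspace of $W$ is the sum of some large blocks and of a subspace
of the sum of the small ones. The operator $T$ preserves $a_{n-2}$. By
Lemma~\ref{paths} and \eqref{off}, it has non-zero components in both directions
between consecutive blocks. So a non-zero $\g_n$-invariant subspace contains a
large block, then all large blocks, and then each small block.

{\it Step 3. The image of $\g_n$ does not lie in $csp(W)$, if $\dim W\ge4$.} Suppose
that it does. Then $W$ is a self-dual $\s$-module. So every large block has
dimension two and is orthogonal to the other blocks. Also, a non-scalar idempotent
in $csp(W)$ has rank $\dim W/2$. So $T_1$ has at most two eigenvalues on $W$.

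Suppose there is just one large block. Then there are two small ones, and
$\Sigma(a)=\Sigma_{n-1}$ has three elements. Hence $m_2\ge m_n\ge2$, and every path
of length $n-1$ occurs in $W$. So $T_1$ has $m_2+1\ge3$ eigenvalues, a
contradiction.

Otherwise there are consecutive large blocks $V_b,V_{b+2}$. The components
$T^+:V_b\to V_{b+2}$ and $T^-:V_{b+2}\to V_b$ are adjoint up to sign. A self-adjoint
operator on a symplectic plane is a scalar, so $T^-T^+$ and $T^+T^-$ are scalars.
These products are diagonal in the path basis. An entry is non-zero exactly when
$a_{n-2}$ is a predecessor of both $b$ and $b+2$, and this happens at least once.
Therefore, with $m=m_{n-1}$,
\[
I(b,m)\cap\Sigma_{n-2}=I(b+2,m)\cap\Sigma_{n-2}.
\]
The lower ends of $I(b,m)$ and $I(b+2,m)$ differ unless both are $1$. The upper
ends differ unless both are $c-1$. So the common intersection is the whole of
$\Sigma_{n-2}$. Thus the number of all paths of length $n-2$ is $\dim V_b=2$. This
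number is at least $m_2+1$, so $m_2=m=1$. But then
$\Sigma_{n-2}\subset I(b,1)\cap I(b+2,1)=\{b+1\}$, a contradiction.

By Theorem~\ref{cartan}, the image of $\g_n$ in $gl(W)$ contains $sl(W)$. By
Step 1, its ideal $\g_n\cap\End W$ has a non-scalar element. So this ideal
contains $sl(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider the Lie algebra generated by the operators $P_{j,<b}$ on $H_\sigma$.
Together with the scalars it spans the image of $\g_n$. By Lemma~\ref{generation},
it contains $sl(H_\sigma)$. A non-zero projector has a non-zero trace, so this Lie
algebra is $gl(H_\sigma)$. It remains to apply Corollary~\ref{projectors} and
Lemma~\ref{subspaces}.
\end{proof}

\subsection{Exceptional weights}

\begin{thm}\label{exceptional}
Let the weights be exceptional, and let $\nu$ be the number of $i\ge1$ with
$m_i=c/2$. Then $G_C$ is reductive, and its commutator subgroup $G'$ is as follows.

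{\rm1.} If $c=2$, then $G'$ is the image of $Spin(\nu)$ in a spin or half-spin
representation, and $d=2^{\lfloor(\nu-1)/2\rfloor}$.

{\rm2.} If $c=4$, then $C(z)$ is a direct sum of invariant subbundles, and $G'$ is
the product of their special linear groups. For $m_0=2$ the ranks are
$\binom\nu s$, where $0\le s<\nu/2$ and $3\nmid\nu-2s$. For $m_0=0,4$ they are
$\binom\nu s$, where $0\le s<\nu/2$ and $3\mid\nu-2s$, together with
$\frac12\binom\nu{\nu/2}$ if $\nu$ is even.

{\rm3.} Let $c\ge6$. If $\nu$ is odd and $m_0\ne c/2$, then $G'=SL(d)$. Otherwise
$C(z)$ is the direct sum of invariant subbundles of ranks $d^+$ and $d^-\ge0$, where
\[
d^+-d^-=(c/2+1)^{\lfloor(\nu-1)/2\rfloor},
\]
and $G'=SL(d^+)\times SL(d^-)$, with one exception. For $c=6$, $\nu=5$, $m_0=3$, we
have $G'=SL(20)\times Sp(4)$.
\end{thm}

{\bf Example.} Let $n=4$, $\la_i=1$, $l=3$, $p=-6$. Then $\dim V=6$, and $C(z)$
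splits into subbundles of ranks $4$ and $1$. Identify $L_1$ with Euclidean $\C^3$,
and $V$ with the space of equivariant multilinear maps $(\C^3)^4\to\C^3$. A basis
is $\xi_{ij}=(w_i\cdot w_j)\,w_r\times w_s$, where $i<j$ and $r<s$ are
complementary pairs. A direct computation shows that the subbundle of rank one is
spanned by
\[
\sum_{i<j}(-1)^{i+j}\big(z_i-z_j+2(j-i)-1\big)\,\xi_{ij}.
\]

\begin{proof}
By Section~\ref{reduction}, we may assume that $n=\nu$ and that all weights equal
$m=c/2$. All spaces $H_\sigma$ then coincide, and $B_j$ is a polynomial in $T_j$.
By Theorem~\ref{connection} and Corollary~\ref{projectors}, the group $\C^*G_C$ is
generated by the tori of invertible polynomials in the separate $T_j$. So
$\Lie G_C+\C$ is the image of $\g_n$. The $P_{j,a}$ are self-adjoint. Hence $\g_n$
acts semisimply, $G_C$ is reductive, and the associative algebra
$\mathcal A_n\subset\mathcal E_n$ generated by $\g_n$ is a sum of matrix algebras
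$\End W$. Call a simple $\mathcal A_n$-module $W$ \emph{full} if $\g_n$ contains the
summand $sl(W)$.

\begin{lemma}\label{full}
Suppose that all simple $\mathcal A_n$-modules are multiplicity free over
$\mathcal A_{n-1}$. If such a module $W$ contains a full $\mathcal A_{n-1}$-module
$W_0$ of dimension at least $3$, then $W$ is full.
\end{lemma}

\begin{proof}
Over $\s=sl(W_0)\subset\g_n$, the module $W$ is the sum of $W_0$ and trivial modules.
It is not self-dual. By Theorem~\ref{cartan}, exactly one simple ideal
$\mathfrak i$ of $\g_n$ acts non-trivially on $W$, and $\mathfrak i\simeq sl(W)$.
Suppose that $\mathfrak i$ acts non-trivially on a simple module $W'$. Then so does
$\s$, because the ideal generated by $\s$ contains $\mathfrak i$. Hence $W'$
contains $W_0$, and $\mathfrak i\simeq sl(W')$. Restriction to $\s$ shows that the
$\mathfrak i$-module $W'$ is isomorphic to $W$ and not to its dual.

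Identify $W'$ with $W$. The two actions of an element of $\g_n$ differ by an
operator commuting with $\mathfrak i$, that is, by a scalar. The $T_j$ are conjugate
by braids, so none of them is a scalar on $W$. Hence every $P_{j,a}$ which is
non-zero on $W$ is non-scalar there. Two non-scalar idempotents which differ by a
scalar are equal, and these $P_{j,a}$ add up to $1$. So the two actions of $T_j$
coincide, and $W'\simeq W$.
\end{proof}

We have $x_m=0$ and $x_{c-a}=-x_a$. Use the coordinates $\alpha_j=a_j-m$, and write
$H_n[\gamma]=H_n(m+\gamma)$. The paths are given by
\[
\alpha_1=0,\qquad|\alpha_j|+|\alpha_{j+1}|\le m,\qquad
\alpha_j\equiv(j-1)m\bmod2.
\]
Let $\Theta$ change the signs of all $\alpha_j$ with odd $j$. By \eqref{diag} and
\eqref{off}, $\Theta$ commutes with every $T_j$. If $n$ is odd and $\gamma\ne0$, it
identifies $H_n[\gamma]$ with $H_n[-\gamma]$. Otherwise it splits $H_n[\gamma]$ into
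eigenspaces $H^\pm_n[\gamma]$. The difference of their dimensions is the number of
fixed paths, which is $(m+1)^{\lfloor(n-1)/2\rfloor}$.

As in Lemma~\ref{generation}, $\g_3$ maps onto each $gl(H_3[\gamma])$. For
$\gamma\ge0$ these spaces have distinct dimensions $m+1-\gamma$. So they are full.

{\it The case $m=1$.} We have $T_j=2U_j-\sqrt2$ and $T_j^2=2$. The relation $f_3=0$
reads $T_jT_{j+1}+T_{j+1}T_j=0$. So suitable multiples of the $T_j$ satisfy the
relations of the products of neighboring generators of the Clifford algebra in $n$
variables. These products generate the even Clifford algebra, and as a Lie algebra
they generate $so(n)$. The number of paths is $2^{\lfloor(n-1)/2\rfloor}$, the
dimension of a simple module. This proves 1.

{\it The case $m=2$.} The monoidal category generated by $X_2$ is the category of
representations of the symmetric group $\mathfrak S_3\subset O(2)$, with
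$X_2=\C^2$, see \cite{O}. The commutants of $\mathfrak S_3$ and $O(2)$ in
$\C^2\T\C^2$ both have dimension $3$, so they coincide. By Brauer's theorem
\cite{Br}, the transpositions and contractions of neighbors generate the commutant
of $O(2)$ in $(\C^2)^{\T n}$. So this commutant is $\mathcal A_n$, and the simple
$\mathcal A_n$-modules are the multiplicity spaces of representations of $O(2)$.

The two-dimensional representation with weights $\pm(n-2s)$ has multiplicity
$\binom ns$. It restricts to $X_2$ if $3\nmid n-2s$, and to $X_0\oplus X_4$
otherwise. For even $n$, the two characters of $O(2)$ have multiplicity
$\frac12\binom n{n/2}$ and restrict to $X_0$ and $X_4$. The branching is
multiplicity free. For $n\ge3$, every simple module other than the one-dimensional
module with $s=0$ is obtained from the three-dimensional module $H_3[0]$ by a chain
of inclusions. By Lemma~\ref{full}, it is full. This proves 2.

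{\it The case $m\ge3$.} We show by induction that the non-zero spaces in the
following list are simple and pairwise non-isomorphic:
\[
H^\pm_n[\gamma]\quad(n\text{ even});\qquad\qquad
H^\pm_n[0],\quad H_n[\gamma],\ \gamma>0\quad(n\text{ odd}).
\]
For $n=3$ this has been shown. The restrictions to $\mathcal A_{n-1}$ are
\begin{align*}
H^\pm_n[\gamma]&=H^\pm_{n-1}[0]\oplus\bigoplus_{0<\beta\le m-|\gamma|}H_{n-1}[\beta]
&&(n\text{ even}),\\
H^\pm_n[0]&=\bigoplus_\beta H^\pm_{n-1}[\beta]&&(n\text{ odd}),\\
H_n[\gamma]&=\bigoplus_{|\beta|\le m-\gamma}
\big(H^+_{n-1}[\beta]\oplus H^-_{n-1}[\beta]\big)&&(n\text{ odd},\ \gamma>0).
\end{align*}
They are multiplicity free. So simplicity follows if the non-zero components of
$T=T_{n-1}$ connect all the summands. Let $\pi^+$ be the path of length $n-2$ with
$\alpha_j=0$ for odd $j$ and $\alpha_j=m-2$ for even $j$. For $n\ge5$, let $\pi$ be
obtained from $\pi^+$ by setting $\alpha_3=2$, and let $\pi^-=\pi-\Theta\pi$.

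Let $n$ be odd. Applying $T$ to extensions of $\pi^\pm$, we connect consecutive
non-zero spaces $H^\pm_{n-1}[\beta]$ in $H^\pm_n[0]$, and consecutive spaces
$H^+_{n-1}[\beta]$ in $H_n[\gamma]$. For $\gamma>0$, by \eqref{diag}, the diagonal
block of $T$ on $H_{n-1}[\beta]$ is a non-zero multiple of $x_{a_{n-2}}$. This
operator anticommutes with $\Theta$. It is non-zero, since $|\beta|\le m-2$ allows
$\alpha_{n-2}=2$. So it connects $H^+_{n-1}[\beta]$ with $H^-_{n-1}[\beta]$. The
modules are distinguished by their restrictions.

Let $n$ be even. A path with $\alpha_{n-2}=m-\beta-2$ connects $H_{n-1}[\beta]$ with
$H_{n-1}[\beta+2]$ for $\beta>0$. The vector $\pi^\pm$ connects $H^\pm_{n-1}[0]$
with $H_{n-1}[2]$ whenever both occur. The restriction of $H^\pm_n[\gamma]$
determines the superscript and $|\gamma|$. Consider the diagonal block of $T$ on
$H^\pm_{n-1}[0]$, or on $H_3[2]$ in the case of $H^-_4[\gamma]$. By \eqref{diag}, it
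is $x_{m+\gamma}\,x_{a_{n-2}}$ times a non-zero constant independent of $\gamma$. The
operator $x_{a_{n-2}}$ is non-zero there, since $\alpha_{n-2}=m-2\ne0$ on $\pi^\pm$.
So the module determines $\gamma$. This completes the induction.

Now apply Lemma~\ref{full}. For $m\ge4$, each simple $\mathcal A_4$-module contains
$H_3[0]$ or $H_3[2]$, of dimension at least $3$. So all simple modules are full for
all $n$. For $m=3$, starting from $H_3[0]$, we reach all simple modules with $n\ge4$
except
\[
H^-_4[\pm1],\qquad H^-_5[0],\qquad H^-_6[\pm3].
\]
Their bases are labeled by $\alpha_2=\pm1$ in the first case, and by
$\alpha_2,\alpha_4=\pm1$ in the other two. Let $\mathsf x,\mathsf z$ be the real Pauli
matrices. By \eqref{diag} and \eqref{off}, in the first case $T_1,T_2$ are non-zero
multiples of $\mathsf z,\mathsf x$, and generate $sl(2)$. In the other two cases
$T_1,\dots,T_{n-1}$ are non-zero multiples of the first $n-1$ of the matrices
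\[
\mathsf z\T1,\quad\mathsf x\T1,\quad\mathsf z\T\mathsf z,\quad
1\T\mathsf x,\quad1\T\mathsf z.
\]
As in the case $m=1$, they generate $so(5)=sp(4)$ for $n=5$, and $so(6)=sl(4)$ for
$n=6$. In all three cases $H^+_n[\gamma]$ is full, so $G'$ is the product of its two
images. This proves 3.

In all cases, the invariant subspaces give rational subbundles by
Lemma~\ref{subspaces}.
\end{proof}

\subsection{Complex weights}\label{cw}
Fix $n\ge3$ and $1\le k\le l$, with $(n,k)\ne(3,1)$. Let $\la\in\C^n$, and define
$p$ by \eqref{resonance}. We take the tensor product of Verma modules.

\begin{thm}\label{complex}
For all $\la$ in a non-empty Zariski open set, outside a proper analytic subset,
we have $G_C=GL(d)$, where $d=\binom{n+l-2}{l}-\binom{n+l-k-2}{l-k}$.
\end{thm}

\begin{proof}
Let $\la^0=(m/2,\dots,m/2)$, with $m$ a large integer. At $\la^0$, the relevant weight
spaces and $R$-matrices of Verma modules are those of the irreducible modules. The
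level is $c=nm-2l+k-1>2m$, so the weights are not exceptional. Write
$a_j=a_{j-1}+m-2l_j$. The paths correspond to sequences $l_2,\dots,l_n\ge0$ with sum
$l$ and with $l_n<k$. Their number is $\dim V-\dim V'=d\ge2$. Hence, for a fixed real
$v\in D_\sigma$, the map $E(v)^k:V\to V'$ is onto at $\la^0$.

So $V$ and $\ker E(v)^k$ are vector bundles over a Zariski neighborhood of $\la^0$.
Normalize $Y_\sigma(v)=1$; then $N_\sigma=\ker E(v)^k$. By the proofs of
Corollary~\ref{projectors} and Theorem~\ref{main}, finitely many iterated
commutators of values of the functions $S_{\tau\sigma}^{-1}\partial_iS_{\tau\sigma}$
span $gl(N_\sigma)$ at $\la^0$. These elements of $\Lie G_C$ are meromorphic in $\la$.
So they span $gl(N_\sigma)$ outside a proper analytic subset.
\end{proof}

\subsection{Algebraic equations}
Let $\mathbb K$ be the field generated by $z_1,\dots,z_n$ and all meromorphic
functions which are $p$-periodic in each variable.

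\begin{thm}\label{relations}
Under the assumptions of Theorem~\ref{main} or Theorem~\ref{complex}, let
$\Psi_1,\dots,\Psi_r$ be meromorphic solutions of the qKZ equation with values in
$C(z)$, linearly independent at a generic point. Then the ideal of algebraic
relations over $\mathbb K$ among their coordinates is generated by the linear
equations $\Psi_t\in C(z)$, $t=1,\dots,r$. The transcendence degree of the
coordinates over $\mathbb K$ is $rd$.
\end{thm}

\begin{proof}
After clearing denominators, a relation has the form
$\Phi=\sum_s\chi_s(y)\Phi_s(y,\cdot)$, with periodic $\chi_s$ and polynomial $\Phi_s$.
Write $\Psi_t=Q(y)w_t(y)$, where $w_t$ is periodic with values in $N_\sigma$. For
generic $y^0$, the polynomial
\[
\sum_s\chi_s(y^0)\,\Phi_s\big(y,Xw_1(y^0),\dots,Xw_r(y^0)\big)
\]
vanishes at $(y,Q(y))$ for all $y\in y^0+\Z^n$. By Theorem~\ref{density}, it vanishes
at $(y^0,Q(y^0)g)$ for all $g\in G$. The group $G_C=GL(d)$ is transitive on
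independent $r$-tuples. Hence $\Phi(y^0,\cdot)$ vanishes on $C(py^0)^r$. So $\Phi$
vanishes on the linear subspace defined over $\mathbb K$ by the equations
$\Psi_t\in C(z)$, and belongs to their ideal.
\end{proof}

\begin{corollary}\label{hyper}
Under the same assumptions, at a resonance step, every algebraic equation over
$\mathbb K$ satisfied by a non-zero hypergeometric solution of the qKZ equation is
a consequence of \eqref{linear}.
\end{corollary}

Corollary~\ref{hyper} is the case $r=1$ of Theorem~\ref{relations}, since by
Theorem 6 in \cite{MV3} the hypergeometric solutions take values in $C(z)$.

\subsection{Differential equations}
Choose a rational basis of $C(z)$.

\begin{thm}\label{holder}
Under the assumptions of Theorem~\ref{main}, let $m_i<c$ for $i=1,\dots,n$. Let
$\Psi$ be a non-zero meromorphic solution of the qKZ equation with values in $C(z)$.
Then the $d$ coordinates of $\Psi$, together with their partial derivatives of all
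orders in $z_1,\dots,z_{n-1}$, are algebraically independent over $\mathbb K$.
\end{thm}

\begin{proof}
Choose $\sigma$ as in \eqref{order}. We first check that no $T_j$ is a scalar on
$H_\sigma$. The endpoint $a_n$ is not extreme, since $d\ge2$. If it is inner, then
Lemma~\ref{paths} shows successively that $a_{n-1},\dots,a_2$ are not constant. If it
is $0$ or $c$, then $n\ge4$, and $a_{n-1}$ is constant and inner. In this case
$a_{n-2},\dots,a_2$ are not constant, and $T_{n-1}=\pm x_{a_{n-2}}$ by \eqref{diag}.
By irreducibility, every non-constant entry $a_j$ is changed by $T_j$. Finally,
$T_1=x_{a_2}$. This proves the claim.

Let $\mathcal R$ be the quotient of $\C[\eps_1,\dots,\eps_{n-1}]$ by a power of the
ideal $(\eps_1,\dots,\eps_{n-1})$, and set $\eps_n=0$. The connection $K_i(y+\eps)$ on
$V\T\mathcal R$ satisfies the assumptions of Section~\ref{canonical}. Its canonical
solutions are $Q_\tau(y+\eps)$, by the Cauchy estimates. Its connection matrices are
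$S_{\tau\sigma}(y+\eps)$. Replace $y$ by $y+\eps$ in \eqref{cot}, and take the
coefficients of the polar part at $u=b/2\kappa$. We find that the Lie algebra of the
Galois group, restricted to $H_\sigma\T\mathcal R$, contains
\[
P_{j,<b}\T(\eps_{\sigma_j}-\eps_{\sigma_{j+1}})^s,\qquad s\ge0.
\]
The elements with $s=0$ generate $gl(H_\sigma)$. For each $j$, some $P_{j,<b}$ is
non-scalar. So the Lie algebra contains
$sl(H_\sigma)\T(\eps_{\sigma_j}-\eps_{\sigma_{j+1}})$ for all $j$, and hence it
contains $sl(H_\sigma)\T\mathcal R$.

The group $SL(d,\mathcal R)$ is transitive on the vectors of $\mathcal R^d$ with a
non-zero constant term. Apply the argument of Theorem~\ref{relations} to the solution
$\Psi(y+\eps)$ of the new connection. It shows that the Taylor coefficients in $\eps$
of the $d$ coordinates of this solution are algebraically independent over
$\mathbb K$.
\end{proof}

\begin{thebibliography}{RTVZ}

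\bibitem[ADH]{ADH} B. Adamczewski, T. Dreyfus, C. Hardouin, {\it Hypertranscendence
and linear difference equations}, J. Amer. Math. Soc. {\bf34} (2021), 475--503.

\bibitem[AS]{AS} C. Arreche, M. Singer, {\it Galois groups for integrable and
projectively integrable linear difference equations}, J. Algebra {\bf480} (2017),
423--449.

\bibitem[B]{B} G. D. Birkhoff, {\it General theory of linear difference equations},
Trans. Amer. Math. Soc. {\bf12} (1911), 243--284.

\bibitem[BM]{BM} S. Bochner, W. T. Martin, {\it Several complex variables},
Princeton University Press, 1948.

\bibitem[Br]{Br} R. Brauer, {\it On algebras which are connected with the semisimple
continuous groups}, Ann. of Math. {\bf38} (1937), 857--872.

\bibitem[E]{E} P. Etingof, {\it Galois groups and connection matrices for
$q$-difference equations}, Electron. Res. Announc. Amer. Math. Soc. {\bf1} (1995),
1--9.

\bibitem[FLW]{FLW} M. Freedman, M. Larsen, Z. Wang, {\it The two-eigenvalue problem
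and density of Jones representation of braid groups}, Comm. Math. Phys. {\bf228}
(2002), 177--199.

\bibitem[FR]{FR} I. Frenkel, N. Reshetikhin, {\it Quantum affine algebras and
holonomic difference equations}, Comm. Math. Phys. {\bf146} (1992), 1--60.

\bibitem[FSV]{FSV} B. Feigin, V. Schechtman, A. Varchenko, {\it On algebraic equations
satisfied by hypergeometric correlators in WZW models, I, II}, Comm. Math. Phys.
{\bf163} (1994), 173--184; {\bf170} (1995), 219--247.

\bibitem[GQS]{GQS} V. Guillemin, D. Quillen, S. Sternberg, {\it The classification of
the irreducible complex algebras of infinite type}, J. Analyse Math. {\bf18} (1967),
107--112.

\bibitem[K]{K} T. Kohno, {\it Monodromy representations of braid groups and
Yang-Baxter equations}, Ann. Inst. Fourier {\bf37} (1987), 139--160.

\bibitem[KL]{KL} L. Kauffman, S. Lins, {\it Temperley-Lieb recoupling theory and
invariants of $3$-manifolds}, Ann. of Math. Studies {\bf134}, 1994.

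\bibitem[M]{M} I. Marin, {\it L'alg\`ebre de Lie des transpositions}, J. Algebra
{\bf310} (2007), 742--774.

\bibitem[MP]{MP} J. March\'e, T. Paul, {\it Toeplitz operators in TQFT via skein
theory}, arXiv:1108.0629.

\bibitem[MV1]{MV1} E. Mukhin, A. Varchenko, {\it The quantized Knizhnik-Zamolodchikov
equation in tensor products of irreducible $sl_2$-modules}, q-alg/9709026.

\bibitem[MV2]{MV2} E. Mukhin, A. Varchenko, {\it Quantization of the space of conformal
blocks}, q-alg/9710039.

\bibitem[MV3]{MV3} E. Mukhin, A. Varchenko, {\it On algebraic equations satisfied by
hypergeometric solutions of the qKZ equation}, arXiv preprint, October 1997.

\bibitem[O]{O} V. Ostrik, {\it Pre-modular categories of rank $3$}, Mosc. Math. J.
{\bf8} (2008), 111--118.

\bibitem[PS]{PS} M. van der Put, M. Singer, {\it Galois theory of difference
equations}, Lecture Notes in Math. {\bf1666}, Springer, 1997.

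\bibitem[RTVZ]{RTVZ} R. Rim\'anyi, V. Tarasov, A. Varchenko, P. Zinn-Justin,
{\it Extended Joseph polynomials, quantized conformal blocks, and a Selberg type
integral}, arXiv:1110.2187.

\bibitem[S]{S} J. Sauloy, {\it Galois theory of Fuchsian $q$-difference equations},
math/0210221.

\bibitem[SV]{SV} V. Schechtman, A. Varchenko, {\it Arrangements of hyperplanes and Lie
algebra homology}, Invent. Math. {\bf106} (1991), 139--194.

\bibitem[TK]{TK} A. Tsuchiya, Y. Kanie, {\it Vertex operators in conformal field theory
on $\mathbb P^1$ and monodromy representations of braid group}, Adv. Stud. Pure Math.
{\bf16} (1988), 297--372.

\bibitem[TV]{TV} V. Tarasov, A. Varchenko, {\it Geometry of $q$-hypergeometric functions
as a bridge between Yangians and quantum affine algebras}, Invent. Math. {\bf128}
(1997), 501--588.

\end{thebibliography}
\end{document}
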